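\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\key}{\operatorname{key}}
\newcommand{\hop}{\operatorname{hop}}
\newcommand{\cP}{\mathcal{P}}

\title{Directed Shortest Paths via Coarse Cost Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Orlin and V\'egh on directed graphs with $n$ nodes, $m$ arcs and nonnegative integer costs: after preprocessing, every single-source shortest paths problem takes $O(m)$ time on a word RAM, and the all-pairs problem takes $O(mn)$ time in total. The main observation is that the costs need only be balanced within a factor polynomial in the word size. With this slack, a plain scaling loop does the preprocessing in $O(m\sqrt n)$ time, in place of $O(m\sqrt n\log n)$, and a query is Dijkstra's algorithm with rounded labels. For the all-pairs bound alone, we also simplify the recent elementary algorithm of Kawarabayashi, Kohara and Masuda. Our version has no tentative distances, and its correctness takes one lemma and one induction.
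\end{abstract}

\section{Introduction}

Consider a directed graph $G=(N,A,c)$ with $n$ nodes, none of them isolated, and $m$ arcs of nonnegative integer cost. Write $d(u,v)$ for the distance from $u$ to $v$. The \emph{single-source shortest paths (SSSP)} problem asks for the distances from one node $s$, and the \emph{all-pairs (APSP)} problem asks for all distances.

Dijkstra's algorithm \cite{Dijkstra} solves SSSP in $O(m+n\log n)$ time with Fibonacci heaps \cite{FT}, and in $O(m+n\log\log n)$ time on a word RAM \cite{Thorup04}. Thorup \cite{Thorup99} reached linear time for undirected graphs. Orlin and V\'egh \cite{OV} showed that directed graphs also admit linear time, after a preprocessing step that serves all sources. We prove their result in the following form.

\begin{theorem}\label{thm:main}
There are deterministic word RAM algorithms with the following worst-case bounds.
\begin{enumerate}[(a)]
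\item APSP is solved in $O(mn)$ time.
\item After $O(m\sqrt n)$ time for preprocessing, SSSP is solved from any source in $O(m)$ time.
\end{enumerate}
\end{theorem}

Part (b) implies part (a). The preprocessing bound in \cite{OV} is $O(m\sqrt n\log n)$.

As in \cite{OV}, the preprocessing finds a potential $\pi$ on the nodes and passes to the \emph{reduced costs} $c^\pi(u,v)=c(u,v)+\pi(u)-\pi(v)$. This adds $\pi(u)-\pi(v)$ to the cost of every $u$--$v$ path, so shortest paths and the costs of cycles are unchanged. We want reduced costs with the following structure.

\begin{definition}\label{def:hierarchy}
A \emph{$K$-hierarchy of height $h$} is a sequence $\cP_0,\dots,\cP_h$ of partitions of $N$, each refining the next, where $\cP_0$ consists of singletons and $\cP_h=\{N\}$, such that for all $i$ and $X\in\cP_i$,
\begin{enumerate}[(i)]
\item every arc entering $X$ costs at least $2^i$, and
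\item $d(u,v)\le K2^i|X|$ for all $u,v\in X$.
\end{enumerate}
\end{definition}

In these terms, Orlin and V\'egh build a hierarchy with constant $K$ and traverse it as Thorup does. We show that $K=w^{O(1)}$ is enough, where $w$ is the word size. This shortens both halves of the proof.

In the preprocessing, a large $K$ cuts the number of rounds by a power of $w$. We can then afford to visit all $O(w)$ scales and to recompute everything in every round. The balance values, the rough balancing, the active arcs and the Union-Find-Increase structure of \cite{OV} all disappear. The linear-time chain elimination becomes one call to Dijkstra's algorithm.

In a query, the hierarchy is never traversed, and no Split/FindMin structure is needed. The hierarchy tells each node how coarsely its label may be rounded. After rounding, only $w^{O(1)}$ distinct values are near the minimum at any time, and a fusion tree handles that many values in constant time per operation.

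\subsection{Related work}

\subsubsection{Shortest path algorithms}

Before \cite{OV}, the best APSP bound for sparse directed graphs was $O(mn+n^2\log\log n)$, due to Hagerup \cite{Hagerup} for integer costs and to Pettie \cite{Pettie} for real costs. See \cite{DMSY} for recent progress on SSSP with real costs, and \cite{AVW} for APSP in dense graphs.

Kawarabayashi, Kohara and Masuda \cite{KKM}, extending \cite{KK}, have just obtained $O(mn)$ for real costs. Theirs is the simplest earlier proof of part (a) that we know. It runs all $n$ searches together and does not give part (b), for which we know of no earlier proof besides \cite{OV}.

Section~\ref{sec:apsp} simplifies their argument. The rounds, stacks and pruned notifications used there are from \cite{KKM}, and the lists and pointers go back to Brodnik and Grgurovi\v c \cite{BG}. The pruning is akin to the locally shortest paths of \cite{DI}. Our change is to pass arcs rather than nodes between the searches. Arcs serve as candidates in older algorithms too, such as Spira's \cite{Spira}. Their advantage here is that the key of an arc never changes. This removes the tentative distances, the relaxation step and the predecessor matrix of \cite{KKM}, as well as the need for a canonical shortest path between each pair of nodes. The price is $O(mn)$ space in place of $O(n^2)$.

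Our query algorithm also has older ingredients. Dinitz \cite{Dinitz} observed that labels need only be compared up to the least arc cost, and Goldberg's caliber lemma \cite{Goldberg08} does this node by node. We do it for small sets of nodes. Bucket arrays sized by a diameter bound are from \cite{Thorup99}. Buckets are combined with heaps in \cite{AMOT,CGS}, and constant-time small heaps with Fibonacci heaps in \cite{FW}. Small sets coordinated by a coarse schedule also appear in the undirected algorithm of \cite{GH}.

\subsubsection{Cost balancing}

Balancing by alternately changing the potential and contracting cycles is due to Schneider and Schneider \cite{SS}. Doing this approximately, one scale at a time, in order to speed up shortest paths is the idea of \cite{OV}. Our two kinds of rounds are modelled on the antichain and chain steps of Goldberg \cite{Goldberg95}, which \cite{OV} also uses. We prove all that we need about them.

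Orlin and V\'egh also obtain $(1+\varepsilon)$-min-balanced costs in the comparison-addition model, with an application to matrix balancing. Theorem~\ref{thm:main} does not need that result, and we do not reprove it.

\subsection{Overview}

Section~\ref{sec:prelim} fixes the model and states the two data structures that we cite. Section~\ref{sec:balance} constructs the hierarchy and Section~\ref{sec:query} answers queries; together they prove all of Theorem~\ref{thm:main}. Section~\ref{sec:apsp} is an independent, elementary proof of part (a), and a reader interested only in APSP can go there directly after Section~\ref{sec:prelim}. Section~\ref{sec:conclusions} concludes.

\section{Notation and preliminaries}\label{sec:prelim}

Logarithms have base $2$, and $C_{\max}$ is the largest arc cost. We may assume that $G$ is strongly connected, so that $m\ge n$, and that all costs are positive integers. To arrange this, let $\nu$ be the least power of two with $\nu\ge n$. Add a cycle through all nodes whose arcs cost $M=\nu C_{\max}+1$; a distance of at least $M$ then means that there was no path. Next replace every cost $c(e)$ by $\nu c(e)+1$. Dividing a new distance by $\nu$ and rounding down recovers the old one. Parallel arcs are allowed throughout.

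\paragraph{Label setting}
A label setting algorithm starts with $D(s)=0$ and $D(v)=\infty$ for $v\ne s$. It repeatedly chooses an unscanned node $u$ and \emph{scans} it, setting $D(v)\gets\min\{D(v),D(u)+c(u,v)\}$ for every arc $(u,v)$. We always have $D(v)\ge d(s,v)$, and we call the label \emph{exact} if equality holds. If all nodes scanned so far had exact labels when scanned, then the first unscanned node on any shortest path from $s$ has an exact label.

\subsection{Computational model}

Words have $w\ge\log(n(C_{\max}+1))$ bits, where $C_{\max}$ refers to the input. Words longer by a constant factor can be simulated with constant overhead. We therefore take $w\ge2$ to be a power of two, and treat $O(w)$-bit fixed-point numbers as words. We cite two deterministic data structures.
\begin{itemize}
\item A \emph{Fibonacci heap} \cite{FT} with at most $k$ entries supports insert, find-min and decrease-key in $O(1)$ amortized time, and extract-min in $O(1+\log k)$ amortized time.
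\item A \emph{dynamic fusion tree} \cite{PT} stores a set of $k$ words in linear space, and supports insert, delete and successor search in $O(1+\log k/\log w)$ time. This is constant for $k=w^{O(1)}$. We attach data to a key by appending an index to its bits.
\end{itemize}
Outside the fusion trees we use only comparisons, additions, subtractions and shifts. Fusion trees need multiplication, or else some nonstandard $\mathrm{AC}^0$ instructions \cite{PT}. The atomic heaps inside the Split/FindMin structure of \cite[Section 4.5]{OV} have the same kind of requirement. Section~\ref{sec:apsp} uses neither data structure.

If $m>nw$, then Dijkstra's algorithm with a Fibonacci heap already takes $O(m)$ time. If $n<w^4$, it does so with a fusion tree. In Sections~\ref{sec:balance} and~\ref{sec:query} we may thus assume
\begin{equation}\label{eq:range}
w^4\le n\le m\le nw\,.
\end{equation}

\section{An algorithm for coarse balancing}\label{sec:balance}

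Let $Q=w^5$, and let $r\ge1$ be the largest power of two not exceeding $\sqrt n/w^2$.

\begin{theorem}\label{thm:balance}
In $O(m\sqrt n)$ time, Algorithm~\ref{alg:balance} finds a potential $\pi$ with $c^\pi\ge1$, and a $2Q$-hierarchy of height $O(w)$ for the costs $c^\pi$. The values of $\pi$ are multiples of $1/r$ with $O(w)$ bits.
\end{theorem}

The algorithm keeps a partition of $N$ into \emph{clusters}. The graph $\hat G$ has the clusters as its nodes, and contains all arcs between different clusters. We write $c$ for the current reduced cost. To \emph{shift} by a function $p$ on the clusters is to add $p(X)$ to the potential of every node of each cluster $X$. A shift does not change the costs inside a cluster.

Phase $i$ raises the cost of every arc of $\hat G$ to at least $\lambda=2^i$. An arc $e$ of $\hat G$ is \emph{low} if $c(e)<\lambda$, and \emph{cheap} if $c(e)<(Q+1)\lambda$. We let $d^+$ denote distance in $\hat G$ under the costs $c^+(e)=\max\{c(e)-\lambda,0\}$.

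\begin{algorithm}[htb]
\caption{\textsc{Coarse-Balance}}\label{alg:balance}
\begin{algorithmic}[1]
\State $\pi\gets0$; $i\gets0$; make every node a cluster, and call this partition $\cP_0$
\While{there is more than one cluster}
  \State $i\gets i+1$; $\lambda\gets2^i$
  \While{$\hat G$ has a low arc}\Comment{one round}
    \State merge each strongly connected component of the cheap arcs into one cluster\label{line:merge}
    \State for each cluster $v$, let $\ell(v)$ be the most low arcs on a path of cheap arcs ending at $v$
    \If{$\ell(v)\le Qr$ for all $v$}\Comment{level step}
      \State shift by $p(v)=-\ell(v)\lambda/r$
    \Else\Comment{path step}
      \State take a path $P=(v_0,\dots,v_k)$ of cheap arcs with more than $Qr$ low arcs
      \State compute $p(v)=\min_j\,(d^+(v_j,v)-j\lambda)$ and its shortest path forest $F$\label{line:dijkstra}
      \State shift by $p$, and merge each strongly connected component of $P\cup F$
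    \EndIf
  \EndWhile
  \State let $\cP_i$ be the current partition
\EndWhile
\end{algorithmic}
\end{algorithm}

After line~\ref{line:merge} the cheap arcs are acyclic, so $\ell$ and $P$ can be found in topological order. Line~\ref{line:dijkstra} is Dijkstra's algorithm for the costs $c^+$, started with the label $-j\lambda$ at each $v_j$. Thus every root of $F$ is some $v_j$ with $p(v_j)=-j\lambda$, and $p$ does not decrease along the arcs of $F$.

\subsection{The two steps}

\begin{lemma}\label{lem:level}
A level step leaves an arc of $\hat G$ of cost $\gamma$ with cost at least $\min\{\gamma,\lambda\}$. It raises the cost of every low arc by at least $\lambda/r$.
\end{lemma}
\begin{proof}
The cost of $(u,v)$ changes by $(\ell(v)-\ell(u))\lambda/r$. If the arc is cheap then $\ell(v)\ge\ell(u)$, and if it is low then $\ell(v)\ge\ell(u)+1$. Any other arc costs at least $(Q+1)\lambda$ and loses at most $Q\lambda$.
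\end{proof}

\begin{lemma}\label{lem:path}
Suppose that all costs are positive before a path step.
\begin{enumerate}[(a)]
\item The shift leaves an arc of $\hat G$ of cost $\gamma$ with cost at least $\min\{\gamma,\lambda\}$.
\item After the step, every arc of $P$ costs at least $\lambda$ or lies inside a cluster.
\item In a strongly connected component $Z$ of $P\cup F$, every simple path of arcs from $P\cup F$ has new cost at most $(Q+3)\lambda(|Z|-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $e=(u,v)$ we have $p(v)\le p(u)+c^+(e)$. The new cost is therefore at least $c(e)-c^+(e)=\min\{c(e),\lambda\}$, with equality if $e\in F$.

(b) Note that $p(v_j)\le-j\lambda$ for every $j$. If $v_j$ is a root of $F$, then equality holds, and the arc $(v_j,v_{j+1})$ gains $p(v_j)-p(v_{j+1})\ge\lambda$. Otherwise $v_j$ lies in the tree of a different root $v_t$. Then $-t\lambda\le p(v_j)\le-j\lambda$, so $t>j$. Following $P$ from $v_j$ to $v_t$ and returning along $F$, we see that $v_j$ and $v_{j+1}$ are merged.

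(c) Assume $|Z|\ge2$. Since $F$ is acyclic, $Z$ meets $P$. Let $v_a$ and $v_b$ be the first and last nodes of $P$ in $Z$. The nodes between them are also in $Z$, so $b-a\le|Z|-1$. By the proof of (b) and the maximality of $b$, the node $v_b$ is a root. Hence the new cost of the subpath from $v_a$ to $v_b$ is at most
\[
(Q+1)\lambda(b-a)+p(v_a)-p(v_b)\le(Q+2)\lambda(b-a)\,.
\]
A simple path in $Z$ uses some arcs of this subpath, and at most $|Z|-1$ arcs of $F$. By the proof of (a), all new costs are positive and those on $F$ are at most $\lambda$. The bound follows.
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
When $\cP_i$ is recorded, every arc between its sets costs at least $2^i$. Later phases have $\lambda>2^i$, so this remains true by Lemmas~\ref{lem:level} and~\ref{lem:path}(a). This proves property (i) of Definition~\ref{def:hierarchy}. The case $i=0$ shows that all costs stay at least $1$.

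For property (ii), we claim that in every cluster $X$, each node reaches each other node by a path inside $X$ of cost at most $(Q+3)\lambda(|X|-1)$. Shifts and increases of $\lambda$ preserve the claim. Suppose that $X_1,\dots,X_q$ are merged into $X$. Each of them reaches each other by a simple path of $\hat G$, through these clusters only, of cost at most $(Q+3)\lambda(q-1)$. This is clear in line~\ref{line:merge}, and is Lemma~\ref{lem:path}(c) in a path step. Filling in the path within each cluster that it visits gives a total cost of at most
\[
(Q+3)\lambda\Big(q-1+\sum_{j=1}^q(|X_j|-1)\Big)=(Q+3)\lambda(|X|-1)\,.
\]
This proves the claim, and (ii) follows since $Q+3\le2Q$.

If $\cP_i\ne\{N\}$, then some arc costs at least $2^i$. This arc lies on a simple cycle, whose cost never changes and is at most $nC_{\max}$. Hence there are $O(w)$ phases.

Within a phase, no arc becomes low and no low arc gets cheaper. So there are at most $r$ level steps by Lemma~\ref{lem:level}, and at most $m/(Qr)$ path steps by Lemma~\ref{lem:path}(b). By \eqref{eq:range}, both numbers are $O(\sqrt n/w^2)$. A round can rebuild $\hat G$, find strongly connected components \cite{Tarjan}, run Dijkstra's algorithm and update all costs in $O(m+n\log n)=O(mw)$ time. The total is
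\[
O(w)\cdot O(\sqrt n/w^2)\cdot O(mw)=O(m\sqrt n)\,.
\]
Each shift changes a potential by a multiple of $1/r$ of absolute value at most $(Q+n)\lambda$, so $O(w)$ bits suffice.
\end{proof}

\section{The shortest path algorithm}\label{sec:query}

In this section, costs and distances are the reduced ones given by Theorem~\ref{thm:balance}. We have a $K$-hierarchy with $K=2w^5$ and height $h=O(w)$.

\subsection{Cells and regions}

The \emph{level} of a node $v$ is the largest $i$ such that the set of $\cP_i$ containing $v$ has at most $w^2$ nodes. We call this set the \emph{cell} of $v$, and put $a(v)=2^i$. All nodes of a cell have the same level, so the cells partition $N$. By Definition~\ref{def:hierarchy}(i),
\begin{equation}\label{eq:enter}
\text{every arc entering the cell of $v$ costs at least $a(v)$.}
\end{equation}

Every level is less than $h$, since $n>w^2$. For $X\in\cP_{i+1}$, the nodes of level $i$ in $X$, if there are any, form a \emph{region} $R$. Regions are unions of cells, and they too partition $N$. Put
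\[
a(R)=2^i\,,\qquad \eta(R)=\lfloor|X|/w^2\rfloor+1\,,\qquad W=2Kw^2\,.
\]
Then $\eta(R)W\ge2K|X|+1$, and Definition~\ref{def:hierarchy}(ii) gives
\begin{equation}\label{eq:diam}
d(y,u)\le(\eta(R)W-1)\,a(R)\qquad\text{for all }y,u\in R\,.
\end{equation}
By the definition of level we have $|X|>w^2$, and so $\eta(R)\le2|X|/w^2$. Summing over the $h$ levels,
\begin{equation}\label{eq:buckets}
\sum_R\eta(R)\le 2hn/w^2=O(n/w)\,.
\end{equation}
The cells and regions are listed once, during preprocessing, in $O(nw)=O(m\sqrt n)$ time.

\subsection{Description of the algorithm}

Let $\key(v)$ be the label $D(v)$ rounded down to a multiple of $a(v)$. Algorithm~\ref{alg:query} compares keys between cells, and labels within a cell.

\begin{algorithm}[htb]
\caption{\textsc{Rounded-Dijkstra}}\label{alg:query}
\begin{algorithmic}[1]
\State $D(s)\gets0$; $D(v)\gets\infty$ for all $v\ne s$
\While{some node is unscanned}
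  \State find an unscanned node $v$ of minimum key\label{line:key}
  \State find an unscanned node $u$ of minimum label in the cell of $v$\label{line:label}
  \State scan $u$
\EndWhile
\end{algorithmic}
\end{algorithm}

For line~\ref{line:label}, each cell keeps its unscanned nodes in a fusion tree ordered by label. For line~\ref{line:key}, we use one Fibonacci heap $H$ and one more fusion tree $T$. The tree $T$ stores each distinct key of its nodes once, with a doubly linked list of the nodes having that key. It is initially empty.

\paragraph{Opening a region}
Every region starts out \emph{closed}. A closed region has one entry in $H$, whose priority is the least key of its nodes. When this entry is extracted, with priority $t$, we \emph{open} the region $R$. We create a bucket for each of the intervals
\[
\big[\,t+jWa(R),\ t+(j+1)Wa(R)\,\big)\,,\qquad 0\le j<\eta(R)\,,
\]
and insert it into $H$ with its left endpoint as priority. Each node of $R$ goes into the bucket containing its key; buckets are doubly linked lists. A node whose key lies beyond the last bucket is \emph{left out} for the time being.

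\paragraph{Releasing a bucket}
When a bucket is extracted from $H$, we \emph{release} it by moving its nodes to $T$. From then on, a node that belongs in this bucket is placed in $T$ instead.

\paragraph{Selection and updates}
To execute line~\ref{line:key}, we extract and process entries of $H$ as long as $\min H<\min T$, where an empty minimum is $\infty$. We then return a node of least key in $T$. A scanned node is removed from all structures. When a label decreases, we update the tree of its cell. If its region is closed, we update the priority of the region. Otherwise we place the node afresh according to its new key, finding its bucket by a subtraction and a shift.

\subsection{Analysis}

\begin{theorem}\label{thm:query}
Algorithm~\ref{alg:query} computes all distances from $s$ in $O(m)$ time.
\end{theorem}

Let $\mu$ denote the least key of an unscanned node at the start of the current iteration. It is finite because $G$ is strongly connected. We first analyze the selection rule, and then its implementation.

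\begin{lemma}\label{lem:rule}
The node $u$ in line~\ref{line:label} has key $\mu$ and an exact label. Scanning it creates no key below $\mu$. In particular, $\mu$ never decreases.
\end{lemma}
\begin{proof}
We have $\key(u)=\mu$, since $D(u)\le D(v)$ and $a(u)=a(v)$. Let $y$ be the first unscanned node on a shortest $s$--$u$ path. By induction, its label is exact. If $y$ were outside the cell of $u$, then \eqref{eq:enter} would give
\[
d(s,u)\ge D(y)+a(u)\ge\mu+a(u)>D(u)\,,
\]
which is impossible. So $y$ is in the cell, and $D(u)\le D(y)\le d(s,u)$.

Suppose that the scan lowers $D(z)$. If $z$ is in the cell of $u$, then its new label is at least $\mu$, which is a multiple of $a(z)$. Otherwise its new label is at least $\mu+a(z)$, by \eqref{eq:enter}. In both cases $\key(z)\ge\mu$.
\end{proof}

\begin{lemma}\label{lem:queue}
Every entry extracted from $H$ has priority at most $\mu$, and the node returned from $T$ has key $\mu$. The tree $T$ never holds more than $hW$ distinct keys.
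\end{lemma}
\begin{proof}
Assume the first two claims up to the present moment. Since $\mu$ never decreases, no key has fallen below the first bucket of its region, so all placements have been well defined.

By Lemma~\ref{lem:rule}, some unscanned node $u$ has key $\mu$ and an exact label. If its region $R$ was opened with priority $t$, then some $y\in R$ had a label less than $t+a(R)$. By \eqref{eq:diam},
\[
D(u)=d(s,u)\le d(s,y)+d(y,u)<t+\eta(R)Wa(R)\,,
\]
so $u$ is not left out. Thus $u$ is in a closed region, in an unreleased bucket, or in $T$. In each case the smaller of $\min H$ and $\min T$ is at most $\mu$. We extract only when $\min H$ attains this value, and return only when $\min T$ does. This proves the first two claims.

A key in $T$ lies in a released bucket, whose left endpoint is at most $\mu$. If its node has level $i$, the key is therefore a multiple of $2^i$ in $[\mu,\mu+W2^i)$. This leaves $W$ values for each of the $h$ levels.
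\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Correctness follows from the two lemmas. Every fusion tree holds $w^{O(1)}$ keys, so its operations take constant time. Hence each label decrease takes $O(1)$ amortized time. Apart from label decreases, a node is placed at most once by an opening and at most once by a release. By \eqref{eq:buckets}, only $O(n/w)$ entries ever enter $H$, and each is extracted in $O(\log n)=O(w)$ amortized time. The total is $O(m+n)=O(m)$.
\end{proof}

Adding $\pi(v)-\pi(s)$ to the label of each node $v$ undoes the potential. Theorems~\ref{thm:balance} and~\ref{thm:query} thus prove Theorem~\ref{thm:main}(b), and part (a) follows by querying every source.

\section{The all-pairs bound without priority queues}\label{sec:apsp}

We now prove Theorem~\ref{thm:main}(a) directly, by our simplified form of the algorithm of \cite{KKM}. Recall that $G$ is strongly connected and has positive costs.

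\begin{theorem}\label{thm:apsp}
Algorithm~\ref{alg:apsp} computes all distances in $O(mn)$ time, using only additions and comparisons on the costs.
\end{theorem}

For a source $s$ and an arc $e=(x,y)$, let $\kappa_s(e)=d(s,x)+c(e)$. Let $\prec_s$ order the arcs by $\kappa_s$, with ties broken by one fixed numbering of $A$. For each $y\ne s$, take the $\prec_s$-first arc entering $y$; its value is $d(s,y)$. Denote these arcs by $e_s^1\prec_s\dots\prec_s e_s^{n-1}$, and let $S_s^k$ consist of $s$ and the heads of $e_s^1,\dots,e_s^{k-1}$.

Every arc $f\prec_s e_s^k$ has its head in $S_s^k$. Consequently $S_s^k$ contains every node at distance less than $\kappa_s(e_s^k)$ from $s$, including the tail of $e_s^k$. Hence $e_s^k$ is the $\prec_s$-first arc leaving $S_s^k$.

\begin{lemma}\label{lem:rank}
Let $e=e_s^k=(x,y)$ with $x\ne s$, and let $u$ be the second node of any shortest $s$--$x$ path. Then $e=e_u^j$ for some $j\le k$, and $S_u^j\subseteq S_s^k$.
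\end{lemma}
\begin{proof}
Every arc $f$ satisfies $\kappa_s(f)\le d(s,u)+\kappa_u(f)$, with equality for $f=e$. So $f\prec_u e$ implies $f\prec_s e$, and then the head of $f$ is in $S_s^k$. Also $u\in S_s^k$, because $d(s,u)<\kappa_s(e)$. Since $y\notin S_s^k$, it follows that $y\ne u$ and that $e$ is the $\prec_u$-first arc entering $y$. Thus $e=e_u^j$ for some $j$, and $S_u^j\subseteq S_s^k$. Comparing sizes gives $j\le k$.
\end{proof}

In round $k$, every source $s$ learns $e_s^k$ from its out-neighbours. It keeps the set $S_s$ of nodes reached, the list $L_s$ of arcs found, and a stack $H_s$ of candidate arcs. For $x\in S_s\setminus\{s\}$, it stores $d(s,x)$ and the second node $\hop(s,x)$ of a shortest $s$--$x$ path. The list $B(u,x)$ holds the sources $s$ with $\hop(s,x)=u$.

\begin{algorithm}[htb]
\caption{\textsc{All-Pairs}}\label{alg:apsp}
\begin{algorithmic}[1]
\Procedure{Offer}{$s,e$}\Comment{$e=(x,y)$}
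  \If{$x\in S_s$, $y\notin S_s$, and ($H_s$ is empty or $e\prec_s\operatorname{top}(H_s)$)}
    \State push $e$ onto $H_s$
    \State call \textsc{Offer}$(s',e)$ for every $s'\in B(s,x)$\label{line:forward}
  \EndIf
\EndProcedure
\Statex
\State $S_s\gets\{s\}$ and $d(s,s)\gets0$ for all $s$; all lists and stacks are empty
\For{$k=1,\dots,n-1$}
  \For{every arc $g=(s,u)$}\label{line:offers}
    \State \textsc{Offer}$(s,g)$\label{line:own}
    \State \textsc{Offer}$(s,f)$ for the first arc $f$ of $L_u$ with head outside $S_s$, if any\label{line:list}
    \State \textsc{Offer}$(s,\operatorname{top}(H_u))$, if $H_u$ is nonempty\label{line:top}
  \EndFor
  \For{every node $s$}
    \State $e=(x,y)\gets\operatorname{top}(H_s)$; append $e$ to $L_s$; add $y$ to $S_s$; $d(s,y)\gets d(s,x)+c(e)$
    \State $\hop(s,y)\gets y$ if $x=s$, and $\hop(s,x)$ otherwise; append $s$ to $B(\hop(s,y),y)$
    \State pop $H_s$ until it is empty or its top arc has its head outside $S_s$
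  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:apsp}]
Assume that round $k$ starts with $L_s=(e_s^1,\dots,e_s^{k-1})$, $S_s=S_s^k$, and correct stored values, for every $s$. During the loop in line~\ref{line:offers}, the top of a nonempty stack $H_s$ is always an arc leaving $S_s$. So once $e_s^k$ has been offered to $s$, it is on top for the rest of that loop. It therefore suffices to show that $e_s^k$ is offered to $s$ in this round. We use induction over the sources, in increasing order of $\kappa_s(e_s^k)$.

Let $e=e_s^k=(x,y)$. If $x=s$, then $e$ is offered in line~\ref{line:own}. Otherwise, apply Lemma~\ref{lem:rank} with $u=\hop(s,x)$. If $j<k$, then $e$ is offered in line~\ref{line:list}. If $j=k$, then $e$ ends up on top of $H_u$ by induction, since $\kappa_u(e)<\kappa_s(e)$. Either it is on top throughout the loop, and line~\ref{line:top} offers it to $s$; or it is pushed during the loop, and line~\ref{line:forward} offers it to $s\in B(u,x)$. This proves correctness.

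Each stack is sorted, so an arc cannot be pushed onto a stack that contains it. Once it is popped from $H_u$, its head is in $S_u$. Thus each arc is pushed onto each stack at most once. Line~\ref{line:forward} offers $e=(x,y)$ to $s$ only when $e$ is pushed onto the stack of $\hop(s,x)$, and so it makes at most $mn$ offers in total. The other lines make at most $3m$ offers per round. For line~\ref{line:list}, each arc $(s,u)$ keeps a pointer into $L_u$, which only moves forward because $S_s$ only grows. All remaining work takes $O(n^2)$ time, and the total is $O(mn)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Linear-time queries do not require costs balanced within a constant factor. A factor polynomial in the word size suffices, and it can be reached by a scaling loop that recomputes everything in each round. For the all-pairs bound alone, the approach of \cite{KKM} avoids balancing altogether, and it works without tentative distances.

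The query algorithm of Section~\ref{sec:query} works with any $w^{O(1)}$-hierarchy of height $O(w)$. A faster construction of such a hierarchy would therefore improve the preprocessing time at once. We also leave open whether Theorem~\ref{thm:main}(b) holds for real costs in the comparison-addition model, as part (a) does by \cite{KKM}.

\end{document}
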